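\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\PP}{\mathcal{P}^2}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bb}{\mathbf{b}}

\title{Time-optimal problem with continuous dynamics\\ in the space of probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

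\begin{document}
\maketitle

\begin{abstract}
We study the minimal time function of a controlled nonlocal continuity equation whose velocity field is merely continuous and of linear growth. The Hamilton--Jacobi equation is tested only against polynomials of degree two in the measure. We prove that the Kruzhkov transform of the value function is the least supersolution of the Dirichlet problem, and the only supersolution that is a pointwise limit of smooth classical subsolutions. The comparison principle for semicontinuous functions holds as soon as the continuity equation has unique solutions; for uncontrolled systems, this condition is also necessary. Finally, for Lipschitz dynamics, the definitions based on sublinear variations, on square-integrable variations and on $\varepsilon$-subdifferentials are equivalent. This answers two questions of Averboukh and Kolpakova.

\smallskip\noindent\textbf{MSC:} 49L25, 49J52, 49J20, 35F21, 35R15.
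\end{abstract}

\tableofcontents

\section{Introduction}
This paper deals with a large population of identical interacting particles steered by a common external control. The state of the population is a probability measure, which evolves according to a nonlocal continuity equation with a velocity field $f(x,m,u)$. The controller wants to bring this measure to a given closed set as fast as possible. No controllability is assumed, so the minimal time can be discontinuous and infinite.

Averboukh and Kolpakova \cite{AK} proved that the Kruzhkov transform $\phi$ of the minimal time is the unique viscosity solution of a Dirichlet problem in the Wasserstein space. A solution there is a supersolution that is a pointwise limit of upper semicontinuous subsolutions. They assume that $f$ is Lipschitz continuous in $(x,m)$ and, in addition, that its growth in $m$ is controlled by the first moment. Their comparison argument needs the viscosity inequalities for subgradients that are not square-integrable. At the end of \cite[\S4]{AK}, they ask whether the theory can be built on $L^2$ variations, and whether it has a version for strong viscosity solutions.

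We obtain the following results.
\begin{enumerate}
\item Assume only that $f$ is continuous and of linear growth, so that trajectories may branch and mass may split. Then $\phi$ is the least supersolution, and it is a pointwise limit of \emph{smooth classical} subsolutions, each depending on finitely many integrals of the measure. No other supersolution is such a limit (Theorem~\ref{th:char}).
\item The comparison principle holds whenever the continuity equation has unique solutions (Theorem~\ref{th:comp}). No modulus of continuity is imposed on $f$. The viscosity inequalities are required only for test functions that are \emph{quadratic polynomials} in the measure, and only at global extrema. For uncontrolled systems, uniqueness of trajectories is also necessary (Proposition~\ref{pr:nec}).
\item If the trajectories of individual particles are unique, then our sub- and supersolutions coincide with those of \cite{AK}, with those defined by $L^2$ variations, and with the strong ones (Theorem~\ref{th:equiv}). Thus, both questions have affirmative answers, and the first-moment condition can be removed (Corollary~\ref{cor:answer}). Under backward uniqueness, $\phi$ is also characterized without approximating sequences (Theorem~\ref{th:bilateral}).
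\end{enumerate}

Let us place these results in the literature. Finite-horizon problems for the nonlocal continuity equation with Lipschitz dynamics are studied in \cite{AJZ,AV,BF}, using nonsmooth test functions or approximate subgradients. A minimality property of the value function among supersolutions, for a problem with a terminal cost, is due to Aussedat and Hermosilla \cite{AH}. Bertucci and Lions \cite{BL} prove comparison for unbounded solutions with measure-valued subgradients, under a modulus of continuity condition on the Hamiltonian. Comparison principles with smooth test functions are known \cite{BEHZ,DJS,SY}; they cover equations that we do not treat, but require quantitative continuity of the data in metrics weaker than $W_2$. Jimenez \cite{Jimenez} proved the equivalence of strict and ordinary viscosity solutions for a class of evolution equations with regular Hamiltonians. A viability theorem for fields that are Lipschitz in $x$ and upper semicontinuous in $m$ is given in \cite{BDF}. It starts from a tangency condition, whereas we start from inequalities for test functions.

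We do not double the variables. Instead, we construct trajectories along which a sub- or supersolution is monotone. In finite dimensions, this route is classical \cite{CLSW,Subbotin}; for non-Lipschitz dynamics, see \cite{Sussmann}. Our scheme is a variant of extremal shift \cite{KS} and proximal aiming \cite{CLSW}. The latter was carried over to the Wasserstein space in \cite{AV} with $W_2^2$ as the penalty, while we aim in a finite-dimensional space of moments. The representation of a value function by smooth subsolutions goes back, in finite dimensions, to \cite{FV,Vinter}. The idea of a superquadratic moment gauge adapted to a given measure is taken from \cite{AK}, and logarithmic penalties of the kind used below are familiar from \cite{FK}. What allows us to keep the test functions smooth is that truncations of the gauge still give compactness (Lemma~\ref{lm:gauge}), and that minima can be created by small perturbations linear in the measure (Lemma~\ref{lm:var}).

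Section~\ref{sect:prel} fixes the notation. Section~\ref{sect:statement} describes the control problem and its compactness properties, and Section~\ref{sect:dirichlet} defines solutions of the Dirichlet problem. The comparison principle is proved in Section~\ref{sect:comp}, and the value function is characterized in Section~\ref{sect:char}. Section~\ref{sect:equiv} compares the definitions of a solution. Section~\ref{sect:examples} contains examples and examines the sharpness of the assumptions. Three technical lemmas are proved in the appendices.

\section{Preliminaries}\label{sect:prel}
Let $\PP$ be the Polish space of Borel probabilities on $\rd$ with finite second moment, endowed with the Wasserstein metric $W_2$. The push-forward of $m$ by a map $h$ is $h\sharp m$. We write
\[
a(x)\triangleq(1+\|x\|^2)^{1/2},\qquad m[g]\triangleq\int_{\rd}g(x)\,m(dx),\qquad \langle s,F\rangle_m\triangleq m[\langle s,F\rangle],
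\]
and $\|\cdot\|_m$ for the norm of $L^2(m)=L^2(\rd,m;\rd)$. A subset of $\PP$ is relatively compact if and only if $a^2$ is uniformly integrable over it \cite[Proposition 7.1.5]{AGS}. In particular, a sequence $\{m_n\}$ is relatively compact provided that
\begin{equation}\label{eq:compact}
\lim_{R\to\infty}\limsup_{n\to\infty}\int_{\|x\|\ge R}a^2(x)\,m_n(dx)=0.
\end{equation}

Let $\mathcal Q$ be the set of functions $g\in C^\infty(\rd)$ whose derivatives of each order $\ge2$ are bounded. For such a function, $|g|\le Ca^2$ and $\|\nabla g\|\le Ca$ with some constant $C$, and $m\mapsto m[g]$ is continuous on $\PP$.

\begin{definition}
A function $\Psi:\PP\to\R$ is \emph{cylindrical} if $\Psi(m)=P(m[\varphi_1],\dots,m[\varphi_k])$ with $P\in C^\infty(\R^k)$ and $\varphi_i\in\mathcal Q$. Its gradient is
\[
\nabla\Psi(m)\triangleq\sum_{i=1}^k\partial_iP(m[\varphi_1],\dots,m[\varphi_k])\nabla\varphi_i.
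\]
A \emph{quadratic test function} is a cylindrical function of the form
\begin{equation}\label{eq:test}
\Psi(m)=m[\varphi_0]+\sum_{i=1}^kc_i\,(m[\varphi_i])^2,\qquad \varphi_0\in\mathcal Q,\quad \varphi_1,\dots,\varphi_k\in C_c^\infty(\rd),\quad c_i\in\R.
\end{equation}
\end{definition}
By Taylor's formula, every cylindrical function satisfies
\begin{equation}\label{eq:taylor}
\Psi((\Id+F)\sharp m)=\Psi(m)+\langle\nabla\Psi(m),F\rangle_m+O(\|F\|_m^2)\quad\text{as }\|F\|_m\to0.
\end{equation}
Hence, $\nabla\Psi(m)\in L^2(m)$ does not depend on the representation of $\Psi$, and it vanishes at local extrema.

We fix a sequence $\{g_i\}_{i=1}^\infty$ that is dense in $C_c^\infty(\rd)$ for the norm $\sup|g|+\sup\|\nabla g\|$. The numbers $m[g_i]$ determine $m$. Put $\bg_n(m)\triangleq(m[g_1],\dots,m[g_n])\in\R^n$.

The control space $U$ is a compact metric space. A relaxed control is a measure $\xi(du|t)\,dt$ on $[0,+\infty)\times U$, where each $\xi(\cdot|t)$ is a probability on $U$. The set $\mathcal U$ of relaxed controls carries the topology of narrow convergence on every set $[0,T]\times U$. It is compact and metrizable. A Borel function $u(\cdot)$ is identified with $\delta_{u(t)}(du)\,dt$, and step functions are dense in $\mathcal U$ (see \cite[Chapter IV]{Warga}).

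\section{Statement of the problem}\label{sect:statement}
For $\xi\in\mathcal U$, consider the equation
\begin{equation}\label{eq:dyn}
\partial_tm(t)+\operatorname{div}\Big(\int_Uf(x,m(t),u)\,\xi(du|t)\;m(t)\Big)=0.
\end{equation}
The next two hypotheses are in force throughout the paper.
\begin{hypothesis}\label{h1}
The function $f:\rd\times\PP\times U\to\rd$ is continuous.
\end{hypothesis}
\begin{hypothesis}\label{h2}
There is $C_f>0$ such that $\|f(x,m,u)\|\le C_f\big(a(x)+m[a^2]^{1/2}\big)$ for all $x,m,u$.
\end{hypothesis}
We put $K\triangleq16C_f$ and, for $g\in\mathcal Q$,
\[
b_g(m,u)\triangleq\langle\nabla g,f(\cdot,m,u)\rangle_m,\qquad \bb_n\triangleq(b_{g_1},\dots,b_{g_n}).
\]
Each $b_g$ is continuous on $\PP\times U$. Indeed, along a convergent sequence $(m_k,u_k)$, the integrands converge locally uniformly and are bounded by a multiple of the uniformly integrable function $a^2$. Moreover,
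\begin{equation}\label{eq:bbound}
\|f(\cdot,m,u)\|_m\le2C_f\,m[a^2]^{1/2},\qquad |b_g(m,u)|\le2C_f\,m[a^2]^{1/2}\,\|\nabla g\|_m.
\end{equation}

\begin{definition}
Let $\theta\ge0$. A \emph{motion} on $[0,\theta]$ from $\mu$ with the control $\xi$ is a continuous map $m(\cdot):[0,\theta]\to\PP$ such that, for all $g\in C_c^\infty(\rd)$ and $t\in[0,\theta]$,
\begin{equation}\label{eq:motion}
m(t)[g]=\mu[g]+\int_0^t\!\int_Ub_g(m(r),u)\,\xi(du|r)\,dr.
\end{equation}
\end{definition}
Thus, motions are the continuous distributional solutions of \eqref{eq:dyn}. They exist for all $\mu$, $\xi$ and $\theta$ (see Remark~\ref{rm:peano}), and they can be restricted, shifted and concatenated. Identity \eqref{eq:motion} extends to $g\in\mathcal Q$ by dominated convergence, because the standard cutoffs of $g$ have gradients bounded by $Ca$ with a common $C$. Therefore, for a cylindrical $\Psi$, the function $\Psi(m(\cdot))$ is Lipschitz continuous and
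\begin{equation}\label{eq:chain}
\frac{d}{dt}\Psi(m(t))=\int_U\langle\nabla\Psi(m(t)),f(\cdot,m(t),u)\rangle_{m(t)}\,\xi(du|t)\quad\text{for a.e. }t.
\end{equation}
By the superposition principle \cite[Theorem 8.2.1]{AGS}, for each motion there is a random curve $X(\cdot)$ such that $X(t)$ has the law $m(t)$ and, almost surely, $X(\cdot)$ solves
\begin{equation}\label{eq:particle}
\dot x(t)=\int_Uf(x(t),m(t),u)\,\xi(du|t).
\end{equation}

The following uniqueness properties are assumed only where this is stated explicitly.
\begin{hypothesis}\label{h3}
Two motions on the same interval with the same initial measure and the same control coincide.
\end{hypothesis}
\begin{hypothesis}\label{h4}
For every motion $m(\cdot)$ with a control $\xi$ and every $y\in\rd$, equation \eqref{eq:particle} has only one solution with $x(0)=y$.
\end{hypothesis}

\begin{remark}\label{rm:osgood}
Hypothesis~\ref{h4} holds if $f$ is one-sided Lipschitz in $x$, uniformly in $(m,u)$. Hypothesis~\ref{h3} holds if, for all $u\in U$ and all random vectors $X,Y$ with laws $m,m'\in\PP$,
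\begin{equation}\label{eq:osgood}
\mathbb E\langle X-Y,f(X,m,u)-f(Y,m',u)\rangle\le\omega(\mathbb E\|X-Y\|^2),
\end{equation}
where $\omega$ is continuous, nondecreasing, positive on $(0,+\infty)$, and $\int_0^1dr/\omega(r)=\infty$. Indeed, represent two motions by random curves $X(\cdot)$, $Y(\cdot)$ and glue them so that $X(0)=Y(0)$. Then $D(t)\triangleq\mathbb E\|X(t)-Y(t)\|^2\le2\int_0^t\omega(D(r))\,dr$, and $D\equiv0$ by Osgood's lemma.

In particular, a continuous $f$ that is Lipschitz in $(x,m)\in\rd\times\PP$, uniformly in $u$, satisfies Hypotheses~\ref{h1}--\ref{h4}.
\end{remark}

Let $M\subset\PP$ be a closed target and $G\triangleq\PP\setminus M$. The value function and its Kruzhkov transform are
\begin{gather*}
\Val(\mu)\triangleq\inf\{\theta\ge0:\ \text{some motion on $[0,\theta]$ from $\mu$ satisfies }m(\theta)\in M\},\\
\phi(\mu)\triangleq1-e^{-\Val(\mu)}\in[0,1],
\end{gather*}
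where $\inf\varnothing=+\infty$. For Lipschitz dynamics, these are the functions studied in \cite{AK}.

\subsection{Compactness of approximate motions}
\begin{lemma}\label{lm:gauge}
For every compact set $\mathcal C\subset\PP$, there are functions $v_n\in\mathcal Q$ with $a^2\le v_1\le v_2\le\dots$ such that the functionals $V_n(m)\triangleq m[v_n]$ have the following properties:
\begin{enumerate}[label=\textup{(V\arabic*)}]
\item\label{V1} $A\triangleq\sup_n\sup_{m\in\mathcal C}V_n(m)<\infty$;
\item\label{V2} $|b_{v_n}(m,u)|\le KV_n(m)$ for all $n$, $m\in\PP$ and $u\in U$;
\item\label{V3} every sequence $\{m_n\}$ with $\sup_nV_n(m_n)<\infty$ is relatively compact in $\PP$.
\end{enumerate}
\end{lemma}
We call $\{V_n\}$ a \emph{gauge sequence} for $\mathcal C$. By monotonicity, its subsequences are gauge sequences too. Note that $V_n\ge1$.

\begin{lemma}\label{lm:approx}
Let $\{V_n\}$ be a gauge sequence, $c,T>0$, $\mu_n\to\mu$, $\theta_n\in[0,T]$ and $\xi_n\in\mathcal U$. Let $m_n(\cdot):[0,\theta_n]\to\{m:V_n(m)\le c\}$ be Borel maps whose defects
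\[
e_n^i(t)\triangleq\mu_n[g_i]+\int_0^t\!\int_Ub_{g_i}(m_n(r),u)\,\xi_n(du|r)\,dr-m_n(t)[g_i]
\]
satisfy $\int_0^{\theta_n}|e_n^i(t)|\,dt+|e_n^i(\theta_n)|\to0$ for every $i$. Then, along a subsequence, $\theta_n\to\theta$, $\xi_n\to\xi$, and there is a motion $m(\cdot)$ on $[0,\theta]$ from $\mu$ with the control $\xi$ such that
\begin{equation}\label{eq:conv}
m_n(t_n)\to m(t)\quad\text{whenever }[0,\theta_n]\ni t_n\to t\text{ and }e_n^i(t_n)\to0\text{ for all }i.
\end{equation}
In particular, $m_n(\theta_n)\to m(\theta)$.
\end{lemma}
The proofs are given in Appendices~\ref{app:A} and~\ref{app:B}.

\begin{corollary}\label{cor:compact}
Let $m_n(\cdot)$ be motions on $[0,\theta_n]$ from $\mu_n$ with controls $\xi_n$, where $\theta_n\le T$ and $\mu_n\to\mu$. Then the conclusion of Lemma~\ref{lm:approx} holds with $e_n^i\equiv0$.
\end{corollary}
\begin{proof}
Take a gauge sequence for $\{\mu,\mu_1,\mu_2,\dots\}$. By \eqref{eq:chain}, \ref{V1} and \ref{V2}, we have $V_n(m_n(t))\le Ae^{KT}$. So Lemma~\ref{lm:approx} applies.
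\end{proof}

\subsection{Properties of the value function}
\begin{proposition}\label{pr:value}
The function $\Val$ is lower semicontinuous, and the infimum in its definition is attained when it is finite. Along every motion, $\Val(m(0))\le h+\Val(m(h))$. Along an optimal motion, this is an equality.
\end{proposition}
\begin{proof}
Let $\mu_n\to\mu$ and $\Val(\mu_n)\to\theta<\infty$. Choose motions from $\mu_n$ that reach $M$ at times $\theta_n\to\theta$. Corollary~\ref{cor:compact} yields a motion from $\mu$ with $m(\theta)\in M$. This proves lower semicontinuity and, for $\mu_n\equiv\mu$, attainment. The last two claims follow by concatenating and shifting motions.
\end{proof}

\section{The Dirichlet problem for the Hamilton--Jacobi equation}\label{sect:dirichlet}
For $m\in\PP$ and $s:\rd\to\rd$ with $m[a\|s\|]<\infty$, let $H(m,s)\triangleq\min_{u\in U}\langle s,f(\cdot,m,u)\rangle_m$. If $\Psi$ is cylindrical, then $m\mapsto H(m,\nabla\Psi(m))$ is continuous. We consider the problem
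\begin{align}
H(m,\nabla\psi(m))+1-\psi(m)&=0,\quad m\in G,\label{eq:hj}\\
\psi(m)&=0,\quad m\in\partial G.\label{eq:bc}
\end{align}

\begin{definition}
Let $\mathcal O\subset\PP$ be open, $\psi:\cl\mathcal O\to\R$ and $m\in\mathcal O$. The set $\partial_q^-\psi(m)$ consists of the gradients $\nabla\Psi(m)$ of all quadratic test functions $\Psi$ such that $\psi-\Psi$ attains its minimum over $\cl\mathcal O$ at $m$. Furthermore, $\partial_q^+\psi(m)\triangleq-\partial_q^-(-\psi)(m)$.
\end{definition}

\begin{definition}\label{def:semi}
A bounded lower semicontinuous $\psi:\cl G\to\R$ is a \emph{supersolution} of \eqref{eq:hj} if
\begin{equation}\label{eq:super}
H(m,s)+1-\psi(m)\le0
\end{equation}
for all $m\in G$ and $s\in\partial_q^-\psi(m)$. A bounded upper semicontinuous $\psi:\cl G\to\R$ is a \emph{subsolution} of \eqref{eq:hj} if
\begin{equation}\label{eq:sub}
H(m,s)+1-\psi(m)\ge0
\end{equation}
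for all $m\in G$ and $s\in\partial_q^+\psi(m)$. A bounded cylindrical function $\psi$ is a \emph{classical subsolution} if \eqref{eq:sub} holds on $G$ with $s=\nabla\psi(m)$. When \eqref{eq:bc} holds as well, we speak of super- and subsolutions of the Dirichlet problem.
\end{definition}
By \eqref{eq:taylor}, classical subsolutions are subsolutions. The next definition has the same form as in \cite{AK,Subbotin}.

\begin{definition}\label{def:sol}
A \emph{viscosity solution} of \eqref{eq:hj}, \eqref{eq:bc} is a supersolution of this problem that is the pointwise limit of a sequence of its subsolutions.
\end{definition}

The sets $\partial_q^\pm\psi(m)$ are contained in the sub- and superdifferentials of \cite{AK}; see \eqref{eq:incl} below. So every sub- or supersolution in the sense of \cite{AK} is one in our sense, and the next theorem contains the comparison principle of that paper.

\section{Comparison principle}\label{sect:comp}
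\begin{theorem}\label{th:comp}
Assume Hypothesis~\ref{h3}. If $\psi_1$ is a subsolution of \eqref{eq:hj}, $\psi_2$ is a supersolution of \eqref{eq:hj}, and $\psi_1\le\psi_2$ on $\partial G$, then $\psi_1\le\psi_2$ on $\cl G$.
\end{theorem}
Comparing the subsolutions that approximate one viscosity solution with another viscosity solution, we obtain the following.
\begin{corollary}\label{cor:unique}
Under Hypothesis~\ref{h3}, problem \eqref{eq:hj}, \eqref{eq:bc} has at most one viscosity solution.
\end{corollary}

The proof of Theorem~\ref{th:comp} rests on two lemmas, neither of which uses Hypothesis~\ref{h3}. The first is a variational principle. It is proved in Appendix~\ref{app:A} by an iteration in the style of Borwein and Preiss \cite{BP}. In contrast to the Stegall-type principle of \cite{BL}, the perturbation is smooth and linear in the measure; we do not claim that the minimizer is unique.

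\begin{lemma}\label{lm:var}
Let $E\subset\PP$ be nonempty and closed, let $\Phi:E\to\R$ be lower semicontinuous and bounded below, and let $\delta>0$. Then there exist $\eta\in\mathcal Q$ with $\|\nabla\eta\|\le8\delta a$ and $\nu\in E$ such that $\nu$ minimizes $\Phi(m)+m[\eta]$ over $E$ and $\Phi(\nu)\le\inf_E\Phi+\delta$.
\end{lemma}

The second lemma turns inequalities for test functions into trajectories.

\begin{lemma}\label{lm:mono}
Let $\mathcal O\subset\PP$ be open, let $w:\cl\mathcal O\to\R$ be bounded and lower semicontinuous, and let $\lambda\in\R$, $\mu\in\mathcal O$, $T>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Assume that $\min_{u}\langle s,f(\cdot,m,u)\rangle_m\le\lambda w(m)$ for all $m\in\mathcal O$ and $s\in\partial_q^-w(m)$. Then there exist $\theta\in[0,T]$ and a motion $m(\cdot):[0,\theta]\to\cl\mathcal O$ from $\mu$ such that
\begin{equation}\label{eq:mono}
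w(m(t))\le e^{\lambda t}w(\mu)\ \text{ on }[0,\theta],\qquad\text{and}\qquad\theta=T\ \text{ or }\ m(\theta)\in\partial\mathcal O.
\end{equation}
\item If the same assumption holds with $\max_u$ in place of $\min_u$, then such a motion exists with any prescribed control $\xi\in\mathcal U$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{Step 1: the penalized function.} Take a gauge sequence for $\{\mu\}$ and fix $\beta\in(0,1)$. Put
\[
B\triangleq e^{|\lambda|T}\sup|w|,\qquad \ell\triangleq w(\mu)+\beta(\ln A+KT+1),\qquad c\triangleq e^{(\ell+B)/\beta}.
\]
For a natural $n$, $t\in[0,T]$, $z\in\R^n$ and $m\in\cl\mathcal O$, let
\[
J(t,z,m)\triangleq e^{-\lambda t}w(m)+\beta\ln V_n(m)+n\|z-\bg_n(m)\|^2.
\]
The last two terms are nonnegative. Hence, $J(t,z,m)\le\ell$ implies
\begin{equation}\label{eq:level}
e^{-\lambda t}w(m)\le\ell,\qquad m[a^2]\le V_n(m)\le c,\qquad \|z-\bg_n(m)\|^2\le(\ell+B)/n.
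\end{equation}
By \eqref{eq:bbound}, the number $\Lambda_n\triangleq\sup\{\|\bb_n(m,u)\|:m[a^2]\le c,\ u\in U\}$ is finite. Set $C_n\triangleq1+\lambda^2B+Kc+n\Lambda_n^2$. Choose a natural $N$ such that $h\triangleq T/N$ satisfies $h\le1/n$ and $2TC_nh\le\beta$, and let $t_j\triangleq jh$.

\textit{Step 2: the discrete scheme.} We start from $z_0\triangleq\bg_n(\mu)$. Given $z_j$, we apply Lemma~\ref{lm:var} to $J(t_j,z_j,\cdot)$ on $\cl\mathcal O$ with $\delta=h^2$ and obtain $\eta_j$ and $\nu_j$. We will show by induction that
\begin{equation}\label{eq:induction}
J_j\triangleq J(t_j,z_j,\nu_j)\le w(\mu)+\beta\ln A+\beta Kt_j+(j+1)C_nh^2.
\end{equation}
Since $(N+1)h^2\le2Th$, the right-hand side does not exceed $\ell$ for $j\le N$. For $j=0$, the claim follows from $J_0\le J(0,z_0,\mu)+h^2$.

Assume \eqref{eq:induction}. If $j=N$ or $\nu_j\in\partial\mathcal O$, the scheme stops. Otherwise, consider the quadratic test function
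\[
Q(m)\triangleq\beta\frac{V_n(m)}{V_n(\nu_j)}+n\|z_j-\bg_n(m)\|^2+m[\eta_j].
\]
We have $\ln V_n(m)\le\ln V_n(\nu_j)-1+V_n(m)/V_n(\nu_j)$, with equality at $m=\nu_j$. Hence, $\nu_j$ minimizes $e^{-\lambda t_j}w+Q$ over $\cl\mathcal O$, so that $-e^{\lambda t_j}\nabla Q(\nu_j)\in\partial_q^-w(\nu_j)$. By assumption, there is $u_j\in U$ with
\[
-\langle\nabla Q(\nu_j),f(\cdot,\nu_j,u_j)\rangle_{\nu_j}\le\lambda e^{-\lambda t_j}w(\nu_j).
\]
By \eqref{eq:bbound} and \eqref{eq:level}, $|b_{\eta_j}(\nu_j,u_j)|\le Kch^2$. Using also \ref{V2}, we get
\begin{equation}\label{eq:aim}
2n\langle z_j-\bg_n(\nu_j),\bb_n(\nu_j,u_j)\rangle\le\lambda e^{-\lambda t_j}w(\nu_j)+\beta K+Kch^2.
\end{equation}
Put $z_{j+1}\triangleq z_j+h\bb_n(\nu_j,u_j)$. Since $\nu_{j+1}$ minimizes $J(t_{j+1},z_{j+1},\cdot)$ up to $h^2$,
\begin{align*}
J_{j+1}&\le J(t_{j+1},z_{j+1},\nu_j)+h^2\\
&\le J_j-h\lambda e^{-\lambda t_j}w(\nu_j)+\lambda^2Bh^2+2nh\langle z_j-\bg_n(\nu_j),\bb_n(\nu_j,u_j)\rangle+n\Lambda_n^2h^2+h^2\\
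&\le J_j+\beta Kh+C_nh^2.
\end{align*}
The last line uses \eqref{eq:aim} and $h\le1$. This proves \eqref{eq:induction} for $j+1$.

\textit{Step 3: passage to the limit.} Let the scheme stop at the index $j_*$, and let $\theta_n\triangleq t_{j_*}$. For $j<j_*$ and $t\in[t_j,t_{j+1})$, put $m_n(t)\triangleq\nu_j$ and $\xi_n(\cdot|t)\triangleq\delta_{u_j}$. Put $m_n(\theta_n)\triangleq\nu_{j_*}$ and extend $\xi_n$ arbitrarily. By \eqref{eq:level}, $V_n(m_n(t))\le c$. For $\mu_n=\mu$, $i\le n$ and $t\in[t_j,t_{j+1})$, the defect $e_n^i(t)$ is the $i$-th coordinate of $z_j-\bg_n(\nu_j)+(t-t_j)\bb_n(\nu_j,u_j)$. At $t=\theta_n$, it is that of $z_{j_*}-\bg_n(\nu_{j_*})$. Therefore,
\[
\sup_{t\le\theta_n}|e_n^i(t)|\le\sqrt{(\ell+B)/n}+\Lambda_i/n\to0\quad\text{as }n\to\infty.
\]
Lemma~\ref{lm:approx} yields a motion $m(\cdot)$ on $[0,\theta]$ from $\mu$. Since $\partial\mathcal O$ is closed, $\theta=T$ or $m(\theta)\in\partial\mathcal O$. Approximate $t\in[0,\theta]$ by grid points. Then \eqref{eq:conv}, \eqref{eq:level} and the lower semicontinuity of $w$ give $m(t)\in\cl\mathcal O$ and
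\[
e^{-\lambda t}w(m(t))\le w(\mu)+\beta(\ln A+KT+1).
\]
The constant $A$ does not depend on $\beta$. Letting $\beta\to0$ and using Corollary~\ref{cor:compact} and the lower semicontinuity of $w$ again, we obtain (i).

\textit{Step 4: prescribed controls.} For a constant control $u$, statement (ii) is statement (i) with $U$ replaced by $\{u\}$. For a step control, we concatenate such motions and stop as soon as one of them ends on $\partial\mathcal O$. An arbitrary $\xi$ is a limit of step controls, and \eqref{eq:mono} passes to the limit by Corollary~\ref{cor:compact}.
\end{proof}

\begin{remark}\label{rm:peano}
For $\mathcal O=\PP$ and $w\equiv0$, we have $\partial_q^-w(m)=\{0\}$ by \eqref{eq:taylor}. So (ii) gives the existence of a motion for every initial measure, control and time interval.
\end{remark}

\begin{remark}\label{rm:use}
If $\psi$ is a supersolution of \eqref{eq:hj}, then $w=\psi-1$ satisfies the assumption of (i) with $\mathcal O=G$ and $\lambda=1$. If $\psi$ is a subsolution, then $w=1-\psi$ satisfies the assumption of (ii) with the same $\mathcal O$ and $\lambda$. Indeed, $s\in\partial_q^-w(m)$ means that $-s\in\partial_q^+\psi(m)$, and $\max_u\langle s,f(\cdot,m,u)\rangle_m=-H(m,-s)$.
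\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
Fix $\mu\in G$ and $T>0$. Lemma~\ref{lm:mono}(i) for $\psi_2-1$ gives a motion on some interval $[0,\theta_2]$ with some control $\xi$. Lemma~\ref{lm:mono}(ii) for $1-\psi_1$ gives a motion on some interval $[0,\theta_1]$ with the same control. By Hypothesis~\ref{h3}, they take the same value $\nu$ at the time $\theta\triangleq\min\{\theta_1,\theta_2\}$. Adding the inequalities
\[
\psi_2(\nu)-1\le e^\theta(\psi_2(\mu)-1),\qquad1-\psi_1(\nu)\le e^\theta(1-\psi_1(\mu)),
\]
we get $\psi_1(\mu)-\psi_2(\mu)\le e^{-\theta}(\psi_1(\nu)-\psi_2(\nu))$. If $\theta<T$, then $\nu\in\partial G$ and the right-hand side is nonpositive. Otherwise, it is at most $e^{-T}\sup|\psi_1-\psi_2|$. It remains to let $T\to\infty$.
\end{proof}

\section{Characterization of the value function}\label{sect:char}
Let $\mathcal S$ be the set of cylindrical functions $\Psi:\PP\to[0,1]$ such that
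\[
\Psi=0\ \text{ on }M,\qquad H(m,\nabla\Psi(m))+1-\Psi(m)\ge0\ \text{ for all }m\in\PP.
\]
Since $\partial G\subset M$, its elements are classical subsolutions of \eqref{eq:hj}, \eqref{eq:bc}.

\begin{theorem}\label{th:char}
Under Hypotheses~\ref{h1} and~\ref{h2} alone, the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $\phi$ is the least supersolution of \eqref{eq:hj}, \eqref{eq:bc}.
\item There are functions $\phi_k\in\mathcal S$ such that $\phi_k\le\phi$ and $\phi_k\to\phi$ pointwise on $\PP$. In particular, $\phi$ is a viscosity solution.
\item The function $\phi$ is the only supersolution of \eqref{eq:hj}, \eqref{eq:bc} that is a pointwise limit of classical subsolutions of this problem.
\end{enumerate}
If Hypothesis~\ref{h3} holds too, then $\phi$ is the only viscosity solution of \eqref{eq:hj}, \eqref{eq:bc}.
\end{theorem}
\begin{proof}
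\textit{Step 1: $\phi$ is a supersolution.} It is bounded, lower semicontinuous and zero on $M$. Let $\phi-\Psi$ have a local minimum at $\mu\in G$, where $\Psi$ is cylindrical. Take an optimal motion from $\mu$ if $\Val(\mu)<\infty$, and any motion on $[0,1]$ otherwise. By Proposition~\ref{pr:value}, in both cases $\phi(m(h))-\phi(\mu)=(e^h-1)(\phi(\mu)-1)$ for small $h>0$. By \eqref{eq:chain},
\[
\int_0^hH(m(t),\nabla\Psi(m(t)))\,dt\le\Psi(m(h))-\Psi(\mu)\le(e^h-1)(\phi(\mu)-1).
\]
Dividing by $h$ and letting $h\to0$, we get $H(\mu,\nabla\Psi(\mu))+1-\phi(\mu)\le0$.

\textit{Step 2: upper and lower bounds.} Let $\psi$ be a supersolution of the Dirichlet problem and $\mu\in G$. Apply Lemma~\ref{lm:mono}(i) to $\psi-1$. If the resulting motion ends on $\partial G$ for some $T$, then $-1\le e^\theta(\psi(\mu)-1)$ and $\theta\ge\Val(\mu)$, whence $\psi(\mu)\ge\phi(\mu)$. Otherwise, $\psi(\mu)-1\ge-e^{-T}\sup|\psi-1|$ for all $T$, whence $\psi(\mu)\ge1\ge\phi(\mu)$. This proves (i).

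Now let $\Psi$ be a classical subsolution of the Dirichlet problem and $\mu\in G$. By \eqref{eq:chain}, the function $e^{-t}(1-\Psi(m(t)))$ does not increase as long as a motion stays in $G$. If $\Val(\mu)<\infty$, an optimal motion stays in $G$ until it ends on $\partial G$. So $e^{-\Val(\mu)}\le1-\Psi(\mu)$. If $\Val(\mu)=\infty$, all motions from $\mu$ stay in $G$, and the boundedness of $\Psi$ gives $0\le1-\Psi(\mu)$. Thus,
\begin{equation}\label{eq:lower}
\Psi\le\phi\ \text{ on }\cl G\ \text{ for every classical subsolution $\Psi$ of \eqref{eq:hj}, \eqref{eq:bc}}.
\end{equation}

\textit{Step 3: a finite-dimensional problem.} Fix $\mu\in\PP$, a gauge sequence for $\{\mu\}$ and $\beta\in(0,1)$. Put $\mathcal N_n\triangleq\{m:V_n(m)\le e^{1/\beta}\}$. We introduce a control problem in $\R^n$ in which the measure is an additional control. A \emph{process} $\alpha$ consists of a number $\theta\ge0$ and Borel maps $\nu(\cdot):[0,\theta]\to\mathcal N_n$ and $u(\cdot):[0,\theta]\to U$ with $\nu(\theta)\in M$. For $z\in\R^n$, let $z(t)\triangleq z+\int_0^t\bb_n(\nu(r),u(r))\,dr$ and
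\begin{gather*}
I_n(z,\alpha)\triangleq1-e^{-\theta}+n\int_0^\theta e^{-t}\|z(t)-\bg_n(\nu(t))\|\,dt+ne^{-\theta}\|z(\theta)-\bg_n(\nu(\theta))\|,\\
p_n(z)\triangleq\min\big\{1,\inf_\alpha I_n(z,\alpha)\big\}.
\end{gather*}
The difference $z(t)-z$ does not depend on $z$, and $\int_0^\theta e^{-t}dt+e^{-\theta}=1$. Hence, $p_n:\R^n\to[0,1]$ is $n$-Lipschitz. Taking $\theta=0$, we see that $p_n(\bg_n(m))=0$ for $m\in M\cap\mathcal N_n$. Furthermore, for $m\in\mathcal N_n$, $u\in U$, $b\triangleq\bb_n(m,u)$ and $h>0$,
\begin{equation}\label{eq:dpp}
p_n(z)\le(1-e^{-h})\big(1+n\|z-\bg_n(m)\|+nh\|b\|\big)+e^{-h}p_n(z+hb).
\end{equation}
This is clear if $p_n(z+hb)=1$. Otherwise, we use the constant pair $(m,u)$ on $[0,h)$ and continue with an almost optimal process for $z+hb$.

We claim that
\begin{equation}\label{eq:liminf}
\liminf_{n\to\infty}p_n(\bg_n(\mu))\ge\phi(\mu).
\end{equation}
If not, there are $\gamma\in(0,\phi(\mu))$ and, for infinitely many $n$, processes $(\theta_n,\nu_n(\cdot),u_n(\cdot))$ of cost at most $\gamma$ at $z=\bg_n(\mu)$. Then $\theta_n\le T\triangleq-\ln(1-\gamma)$. For $i\le n$, the defect $e_n^i(t)$ of $\nu_n(\cdot)$ is the $i$-th coordinate of $z(t)-\bg_n(\nu_n(t))$. So
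\[
\int_0^{\theta_n}|e_n^i(t)|\,dt+|e_n^i(\theta_n)|\le e^T/n.
\]
Lemma~\ref{lm:approx} gives a motion from $\mu$ with $\theta\le T$ and $m(\theta)=\lim\nu_n(\theta_n)\in M$. Therefore, $\phi(\mu)\le\gamma$, a contradiction.

\textit{Step 4: smoothing.} Let $P$ be the convolution of $p_n$ with a smooth probability density supported in $\{\|y\|\le\beta/n\}$. Then $0\le P\le1$ and $|P-p_n|\le\beta$. We write \eqref{eq:dpp} at $z=\bg_n(m)-y$ and average over $y$. Subtracting $P(\bg_n(m))$, dividing by $h$ and letting $h\to0$, we obtain
\begin{equation}\label{eq:P}
\langle\nabla P(\bg_n(m)),\bb_n(m,u)\rangle+1-P(\bg_n(m))\ge-\beta,\qquad m\in\mathcal N_n,\ u\in U.
\end{equation}
The function
\[
\Psi_0(m)\triangleq P(\bg_n(m))-\beta\ln V_n(m)-(K+1)\beta
\]
is cylindrical because $V_n\ge1$. It does not exceed $1$, it is negative outside $\mathcal N_n$, and it is nonpositive on $M$. By \eqref{eq:P} and \ref{V2}, $H(m,\nabla\Psi_0(m))\ge\Psi_0(m)-1$ on $\mathcal N_n$.

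Take a smooth convex $\Theta:\R\to\R$ with $\Theta=0$ on $(-\infty,0]$ and $\Theta'=1$ on $[\beta,+\infty)$. Then $0\le\Theta'\le1$ and $r-\beta\le\Theta(r)\le\max\{r,0\}$. The function $\Psi\triangleq\Theta(\Psi_0)$ takes values in $[0,1]$ and vanishes on $M$. Outside $\mathcal N_n$, both $\Psi$ and $\nabla\Psi$ vanish. On $\mathcal N_n$, convexity gives
\[
H(m,\nabla\Psi)=\Theta'(\Psi_0)H(m,\nabla\Psi_0)\ge\Theta'(\Psi_0)(\Psi_0-1)\ge\Theta(\Psi_0)-\Theta(1)\ge\Psi-1.
\]
Thus, $\Psi\in\mathcal S$, and $\Psi(\mu)\ge p_n(\bg_n(\mu))-\beta(\ln A+K+3)$. We let $n\to\infty$ and then $\beta\to0$. By \eqref{eq:liminf} and \eqref{eq:lower},
\begin{equation}\label{eq:dual}
\phi(\mu)=\sup_{\Psi\in\mathcal S}\Psi(\mu)\quad\text{for every }\mu\in\PP.
\end{equation}

\textit{Step 5: a single sequence.} For each rational $r$, the open sets $\{\Psi>r\}$, $\Psi\in\mathcal S$, cover $\{\phi>r\}$. Since $\PP$ is separable, countably many of them suffice. Hence, $\phi=\sup_i\Psi_i$ for some sequence $\{\Psi_i\}\subset\mathcal S$. Put
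\[
E_k(r_1,\dots,r_k)\triangleq\frac1k\ln\Big(\frac1k\sum_{i=1}^ke^{kr_i}\Big),\qquad\phi_k\triangleq E_k(\Psi_1,\dots,\Psi_k).
\]
The function $\phi_k$ is cylindrical, takes values in $[0,1]$ and vanishes on $M$. Since $0\le\max_{i\le k}\Psi_i-\phi_k\le k^{-1}\ln k$, we have $\phi_k\le\phi$ and $\phi_k\to\phi$. The partial derivatives $q_i$ of $E_k$ are nonnegative and sum to one. As $E_k$ is convex and $E_k(0)=0$, we have $\sum_iq_ir_i\ge E_k(r)$. By the concavity of $H(m,\cdot)$,
\[
H(m,\nabla\phi_k)\ge\sum_{i=1}^kq_iH(m,\nabla\Psi_i)\ge\sum_{i=1}^kq_i\Psi_i-1\ge\phi_k-1.
\]
So $\phi_k\in\mathcal S$, and (ii) is proved. Statement (iii) follows from (i), (ii) and \eqref{eq:lower}. The last assertion follows from Corollary~\ref{cor:unique}.
\end{proof}

\section{Equivalent definitions of a solution}\label{sect:equiv}
Let $\psi:\cl G\to\R$ and $m\in G$. Consider the inequality
\begin{equation}\label{eq:dir}
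\liminf_{k\to\infty}\frac{\psi((\Id+h_kF_k)\sharp m)-\psi(m)}{h_k}\ge\langle s,F\rangle_m-\varepsilon\|F\|_m,
\end{equation}
where $h_k>0$ and $h_k\to0$. It gives rise to two kinds of subdifferentials.
\begin{itemize}
\item The set $\partial^-_{\mathrm{SL}}\psi(m)$ consists of all $s$ with $m[a\|s\|]<\infty$ such that \eqref{eq:dir} holds with $\varepsilon=0$ whenever $F_k\to F$ and $\|F_k\|\le Ca$ $m$-a.e. for some $C$. This is the subdifferential of \cite{AK}.
\item For $\varepsilon\ge0$, the set $\partial^-_{2,\varepsilon}\psi(m)$ consists of all $s\in L^2(m)$ such that \eqref{eq:dir} holds whenever $F_k\to F$ in $L^2(m)$; cf.~\cite{AV,BF,CQ}.
\end{itemize}
In each case, $\partial^+\psi\triangleq-\partial^-(-\psi)$. By \eqref{eq:taylor} and dominated convergence,
\begin{equation}\label{eq:incl}
\partial_q^\pm\psi(m)\subset\partial_{2,0}^\pm\psi(m)\subset\partial_{\mathrm{SL}}^\pm\psi(m).
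\end{equation}
The Fr\'echet subdifferential, defined by $\psi((\Id+F)\sharp m)\ge\psi(m)+\langle s,F\rangle_m-o(\|F\|_m)$, lies between $\partial_q^-\psi(m)$ and $\partial_{2,0}^-\psi(m)$.

\begin{theorem}\label{th:equiv}
Assume Hypothesis~\ref{h4}. For a bounded lower semicontinuous $\psi:\cl G\to\R$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\psi$ is a supersolution of \eqref{eq:hj};
\item \eqref{eq:super} holds for all $m\in G$ and $s\in\partial_{\mathrm{SL}}^-\psi(m)$;
\item $H(m,s)+1-\psi(m)\le2C_f\,m[a^2]^{1/2}\varepsilon$ for all $m\in G$, $\varepsilon\ge0$ and $s\in\partial_{2,\varepsilon}^-\psi(m)$.
\end{enumerate}
The same holds for bounded upper semicontinuous functions and subsolutions, with superdifferentials, reversed inequalities, and $-\varepsilon$ in place of $\varepsilon$ on the right-hand side of \textup{(c)}.
\end{theorem}
Condition (c) is the strong, or strict, form of the viscosity inequality, in the spirit of \cite{CL85,Jimenez}.
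\begin{proof}
By \eqref{eq:incl}, each of (b) and (c) implies (a). Assume (a) and fix $\mu\in G$. Lemma~\ref{lm:mono}(i) gives a motion from $\mu$ with a control $\xi$ such that
\begin{equation}\label{eq:incr}
\psi(m(h))-\psi(\mu)\le(e^h-1)(\psi(\mu)-1),\qquad h\in[0,\theta].
\end{equation}
Here $\theta>0$ because $\mu\notin\partial G$. We differentiate this inequality as in \cite[\S6]{AK}.

Let $X(\cdot;y)$ be the solution of \eqref{eq:particle} starting at $y$. It is unique, and hence continuous in $y$. The superposition principle gives $m(h)=X(h;\cdot)\sharp\mu=(\Id+hF_h)\sharp\mu$, where
\[
F_h(y)\triangleq\frac1h\int_0^h\!\int_Uf(X(t;y),m(t),u)\,\xi(du|t)\,dt.
\]
By Hypothesis~\ref{h2} and Gronwall's inequality, $\|F_h\|\le Ca$ with $C$ independent of $h$. Choose $h_k\to0$ such that the probabilities $h_k^{-1}\int_0^{h_k}\xi(\cdot|t)\,dt$ converge narrowly to some $\zeta$. By the continuity of $f$,
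\[
F_{h_k}(y)\to F(y)\triangleq\int_Uf(y,\mu,u)\,\zeta(du)
\]
for every $y$, and therefore also in $L^2(\mu)$. So this sequence is admissible in both definitions. From \eqref{eq:dir} and \eqref{eq:incr},
\[
H(\mu,s)\le\langle s,F\rangle_\mu\le\psi(\mu)-1+\varepsilon\|F\|_\mu
\]
for $s\in\partial_{2,\varepsilon}^-\psi(\mu)$, and with $\varepsilon=0$ for $s\in\partial_{\mathrm{SL}}^-\psi(\mu)$. In view of \eqref{eq:bbound}, this proves (b) and (c).

For a subsolution, apply Lemma~\ref{lm:mono}(ii) to $1-\psi$ with an arbitrary constant control $u$. This gives \eqref{eq:incr} with the inequality reversed, and now $F=f(\cdot,\mu,u)$. Hence, $\langle s,f(\cdot,\mu,u)\rangle_\mu\ge\psi(\mu)-1-\varepsilon\|F\|_\mu$ for each $s$ in the corresponding superdifferential. It remains to use \eqref{eq:bbound} and to minimize over $u$.
\end{proof}

Theorems~\ref{th:comp}, \ref{th:char} and~\ref{th:equiv}, together with Remark~\ref{rm:osgood}, answer the questions of \cite{AK}.
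\begin{corollary}\label{cor:answer}
Let Hypotheses~\ref{h1}--\ref{h4} hold. This is the case if $f$ is continuous and Lipschitz in $(x,m)$, uniformly in $u$. In Definition~\ref{def:semi}, replace $\partial_q^\pm$ by any sets lying between $\partial_q^\pm$ and $\partial_{\mathrm{SL}}^\pm$, for instance by the Fr\'echet or directional $L^2$ sub- and superdifferentials, or use the strong inequalities \textup{(c)}. Then the classes of sub- and supersolutions do not change, the comparison principle holds, and $\phi$ is the unique viscosity solution of \eqref{eq:hj}, \eqref{eq:bc}.
\end{corollary}

The approximating subsolutions can also be removed from the characterization. In finite dimensions, results of this type are due to Barron and Jensen \cite{BJ}; for the minimal time function, see \cite{WZ}.

\begin{theorem}\label{th:bilateral}
Assume that the field $-f$ satisfies Hypothesis~\ref{h3}. Then $\phi$ is the only bounded lower semicontinuous function $\psi:\PP\to\R$ that vanishes on $M$ and has the following property: if $\Psi$ is a quadratic test function and $\psi-\Psi$ has a local minimum at $m$, then
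\[
H(m,\nabla\Psi(m))+1-\psi(m)\ge0,\quad\text{with equality when }m\in G.
\]
\end{theorem}
\begin{proof}
Time reversal maps motions of $f$ to motions of $-f$ and conversely. Let $\phi-\Psi$ have a local minimum at $m$, and let $\hat m(\cdot)$ be a motion of $-f$ from $m$ with a constant control $u$. By Proposition~\ref{pr:value}, $\Val(\hat m(h))\le h+\Val(m)$. So, for small $h$,
\[
\Psi(\hat m(h))-\Psi(m)\le\phi(\hat m(h))-\phi(m)\le(1-e^{-h})(1-\phi(m)).
\]
Hence, $-\langle\nabla\Psi(m),f(\cdot,m,u)\rangle_m\le1-\phi(m)$ for all $u$, which is the required inequality. The equality on $G$ follows from Step~1 of the proof of Theorem~\ref{th:char}.

Conversely, let $\psi$ have the stated properties. Its restriction to $\cl G$ is a supersolution of the Dirichlet problem, so $\psi\ge\phi$. Lemma~\ref{lm:mono}(ii) applies to the field $-f$ with $\mathcal O=\PP$, $w=\psi-1$ and $\lambda=-1$. By uniqueness, \eqref{eq:mono} holds along every motion of $-f$. Therefore, every motion of $f$ on $[0,\theta]$ from $\mu$ satisfies
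\[
\psi(\mu)-1\le e^{-\theta}(\psi(m(\theta))-1).
\]
Taking an optimal motion if $\Val(\mu)<\infty$, and letting $\theta\to\infty$ otherwise, we get $\psi(\mu)\le\phi(\mu)$.
\end{proof}

\section{Examples and sharpness}\label{sect:examples}
We begin with a non-Lipschitz system to which Corollary~\ref{cor:answer} applies.

\begin{example}
Let $U\subset\rd$ be compact, $\gamma\in(0,1)$, $k(z)\triangleq\|z\|^{\gamma-1}z$ with $k(0)=0$, and
\[
f(x,m,u)\triangleq u-\int_{\rd}k(x-y)\,m(dy).
\]
The kernel $k$ is H\"older continuous, odd and monotone. So Hypotheses~\ref{h1}, \ref{h2} and~\ref{h4} hold. If $(X',Y')$ is an independent copy of $(X,Y)$, the left-hand side of \eqref{eq:osgood} equals
\[
-\tfrac12\,\mathbb E\big\langle(X-X')-(Y-Y'),\,k(X-X')-k(Y-Y')\big\rangle\le0.
\]
Thus, Hypothesis~\ref{h3} holds as well.
\end{example}

In finite dimensions, it has been known since \cite{CL83} that branching of characteristics can destroy uniqueness of viscosity solutions. The next statement shows that Hypothesis~\ref{h3} is exactly the condition for comparison in the uncontrolled case. We make no such claim for a general $U$.

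\begin{proposition}\label{pr:nec}
Let $U$ be a singleton. Then the conclusion of Theorem~\ref{th:comp} holds for every closed target if and only if Hypothesis~\ref{h3} holds.
\end{proposition}
\begin{proof}
We only need to prove necessity; the argument $u$ is omitted. Suppose that Hypothesis~\ref{h3} fails. After a shift of time, there are two motions from some $\mu$ that differ at arbitrarily small positive times.

We first find motions $m'(\cdot)$, $m''(\cdot)$ from $\mu$ and a time $t_1>0$ such that $m'(t_1)\notin m''([0,t_1])$. If $b_g(\mu)=0$ for all $g\in C_c^\infty(\rd)$, then $m''\equiv\mu$ is a motion, and we take a nonconstant motion for $m'$. Otherwise, $b_g(\mu)>0$ for some $g$. Choose $t_1$ such that the two given motions differ at $t_1$ and $m(t)[g]$ strictly increases on $[0,t_1]$ along both. It suffices to label them so that $m'(t_1)[g]\ge m''(t_1)[g]$.

Put $M\triangleq\{m'(t_1)\}$. Extend $m''$ to an interval $[0,t_2]$, $t_2>t_1$, on which it avoids an open ball $\mathcal B\supset M$. Let $\sigma=0$ on $\mathcal B$. For $\nu\notin\mathcal B$, let $\sigma(\nu)$ be the supremum of those $\theta\le t_2$ for which some motion on $[0,\theta]$ from $\nu$ avoids $\mathcal B$. By Corollary~\ref{cor:compact}, this supremum is attained and $\sigma$ is upper semicontinuous.

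From each $\nu$ there is a motion with $\sigma(m(h))\ge\sigma(\nu)-h$ for small $h$: take a maximizing motion if $\sigma(\nu)>0$, and any motion otherwise. Hence, $\psi\triangleq1-e^{-\sigma}$ satisfies $\psi(m(h))-\psi(\nu)\ge(e^h-1)(\psi(\nu)-1)$. If $\psi-\Psi$ has a maximum at $\nu$, then \eqref{eq:chain} gives $H(\nu,\nabla\Psi(\nu))\ge\psi(\nu)-1$, since $U$ is a singleton. So $\psi$ is a subsolution of \eqref{eq:hj}, \eqref{eq:bc}. However, $\phi$ is a supersolution and $\psi(\mu)=1-e^{-t_2}>1-e^{-t_1}\ge\phi(\mu)$.
\end{proof}

\begin{example}
The quadratic growth of $\varphi_0$ in \eqref{eq:test} cannot be reduced to $o(\|x\|^2)$. Let $f\equiv0$, $\psi(m)\triangleq1-\int\|x\|^2m(dx)$ and $G\triangleq\{\psi>0\}$. The restriction of $\psi$ to $\cl G$ is a subsolution of \eqref{eq:hj}, \eqref{eq:bc}. For $m\in G$, $0<\kappa<\psi(m)$ and a unit vector $e$, put
\[
m_R\triangleq(1-\kappa R^{-2})m+\kappa R^{-2}\delta_{Re}\in G.
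\]
As $R\to\infty$, we have $\psi(m_R)\to\psi(m)-\kappa$, while $\Psi(m_R)\to\Psi(m)$ for each test function \eqref{eq:test} with $\varphi_0=o(\|x\|^2)$. Thus, $\psi/2-\Psi$ never attains its minimum in $G$. With these test functions only, $\psi/2$ would be a supersolution, and comparison would fail.
\end{example}

\begin{example}
Hypothesis~\ref{h4} cannot be dropped from Theorem~\ref{th:equiv}, and Theorem~\ref{th:char} would be false with the subdifferential of \cite{AK}. Let $d=1$, $f(x)\triangleq2\operatorname{sign}(x)|x|^{1/2}$ and $M\triangleq\{\frac12(\delta_{-1}+\delta_1)\}$. The motion $\frac12(\delta_{-t^2}+\delta_{t^2})$ shows that $\phi(\delta_0)\le1-e^{-1}$. For $y\ne0$, equation \eqref{eq:particle} has a unique solution starting at $y$. So the motion from $\delta_y$ consists of Dirac masses, and $\phi(\delta_y)=1$. Every push-forward of $\delta_0$ is a Dirac mass, and hence $0\in\partial_{2,0}^-\phi(\delta_0)\subset\partial_{\mathrm{SL}}^-\phi(\delta_0)$. But $H(\delta_0,0)+1-\phi(\delta_0)\ge e^{-1}>0$.
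\end{example}

\appendix
\section{Gauge sequences and the variational principle}\label{app:A}
Fix a smooth $\rho:\R\to[0,1]$ with $\rho=0$ on $(-\infty,1]$, $\rho=1$ on $[2,+\infty)$ and $0\le\rho'\le2$. For $R\ge1$, put
\[
\chi_R(x)\triangleq a^2(x)\rho(\|x\|/R).
\]
By scaling, the derivatives of $\chi_R$ of each order $\ge2$ are bounded uniformly in $R\ge1$. Since $a(x)\le3R$ for $\|x\|\le2R$,
\begin{equation}\label{eq:chi}
\|\nabla\chi_R(x)\|\le2a(x)\rho(\|x\|/R)+6a(x)\mathbf 1_{\{R<\|x\|<2R\}}\le8a(x).
\end{equation}
Moreover, $m[\chi_R]\to0$ as $R\to\infty$, uniformly on compact subsets of $\PP$.

\begin{proof}[Proof of Lemma~\ref{lm:gauge}]
Choose $R_1\ge1$ and $R_{k+1}\ge2R_k$ such that $m[\chi_{R_k}]\le2^{-k}$ on $\mathcal C$. Put
\[
v_n\triangleq a^2+\sum_{k=1}^n\chi_{R_k}=a^2\gamma_n,\qquad\gamma_n(x)\triangleq1+\sum_{k=1}^n\rho(\|x\|/R_k).
\]
Then $V_n(m)\le m[a^2]+1$ on $\mathcal C$, which gives \ref{V1}.

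The annuli $\{R_k<\|x\|<2R_k\}$ are disjoint. So \eqref{eq:chi} yields $\|\nabla v_n\|\le2a\gamma_n+6a\le8a\gamma_n$. By Hypothesis~\ref{h2} and the Cauchy--Schwarz inequality,
\begin{align*}
|b_{v_n}(m,u)|&\le8C_f\big(V_n(m)+m[a^2]^{1/2}m[a\gamma_n]\big)\\
&\le8C_f\big(V_n(m)+(m[a^2]\,m[\gamma_n]\,V_n(m))^{1/2}\big).
\end{align*}
Both $a^2$ and $\gamma_n$ are nondecreasing functions of $\|x\|$. Integrating the inequality $(a^2(x)-a^2(y))(\gamma_n(x)-\gamma_n(y))\ge0$ against $m\otimes m$, we get $m[a^2]\,m[\gamma_n]\le V_n(m)$. This proves \ref{V2}.

Finally, $\gamma_n\ge k$ on $\{\|x\|\ge2R_k\}$ for $n\ge k$. If $V_n(m_n)\le c$, then $\int_{\|x\|\ge2R_k}a^2\,dm_n\le c/k$ for $n\ge k$. Now \eqref{eq:compact} gives \ref{V3}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:var}]
All infima are taken over $E$. Put $\Phi_0\triangleq\Phi$. Given $\Phi_{k-1}$, choose $\nu_k\in E$ and then $R_k\ge k$ such that
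\[
\Phi_{k-1}(\nu_k)\le\inf\Phi_{k-1}+\delta4^{-k},\qquad\nu_j[\chi_{R_k}]\le2^{-k}\quad\text{for }j\le k,
\]
and set $\Phi_k(m)\triangleq\Phi_{k-1}(m)+\delta2^{-k}m[\chi_{R_k}]$. The series $\eta\triangleq\delta\sum_{k\ge1}2^{-k}\chi_{R_k}$ is locally finite. Its sum is nonnegative, belongs to $\mathcal Q$, and satisfies $\|\nabla\eta\|\le8\delta a$. For $\Phi_\infty(m)\triangleq\Phi(m)+m[\eta]$ and each $k\ge1$,
\begin{equation}\label{eq:inf}
\inf\Phi_\infty\le\Phi_\infty(\nu_k)\le\inf\Phi_{k-1}+\delta4^{-k}+\delta\sum_{j\ge k}4^{-j}\le\inf\Phi_{k-1}+3\delta4^{-k}.
\end{equation}
Let $\{m_l\}$ be a minimizing sequence for $\Phi_\infty$. We have $\delta2^{-k}m_l[\chi_{R_k}]\le\Phi_\infty(m_l)-\inf\Phi_{k-1}$. So \eqref{eq:inf} gives $\limsup_lm_l[\chi_{R_k}]\le3\cdot2^{-k}$ for every $k$. By \eqref{eq:compact}, the sequence has a limit point $\nu\in E$. It minimizes $\Phi_\infty$ by lower semicontinuity. Finally, \eqref{eq:inf} with $k=1$ gives $\Phi(\nu)\le\Phi_\infty(\nu)\le\inf\Phi+\delta$.
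\end{proof}

\section{Limits of approximate motions}\label{app:B}
\begin{proof}[Proof of Lemma~\ref{lm:approx}]
The set $\mathcal K\triangleq\{m:\sup_nV_n(m)\le c\}$ is closed, and it is compact by \ref{V3}. The map $\bg(m)\triangleq(m[g_i])_{i\ge1}\in\R^{\mathbb N}$ is continuous and injective on $\PP$. Hence, it is a homeomorphism of $\mathcal K$ onto the compact set $\bg(\mathcal K)$.

Put $z_n^i(t)\triangleq e_n^i(t)+m_n(t)[g_i]$ on $[0,\theta_n]$, and extend this function to $[0,T]$ by its final value. By \eqref{eq:bbound}, for each $i$ the functions $z_n^i$ are uniformly bounded and uniformly Lipschitz. A diagonal argument gives a subsequence along which $\theta_n\to\theta$, $\xi_n\to\xi$ and, for all $i$, $z_n^i\to z^i$ uniformly and $e_n^i(t)\to0$ for a.e. $t\in[0,\theta)$. Write $z\triangleq(z^i)_{i\ge1}$.

Let $t_n\to t$ be as in \eqref{eq:conv}. By \ref{V3}, the sequence $\{m_n(t_n)\}$ is relatively compact. Each of its limit points $\nu$ satisfies $\bg(\nu)=z(t)$. It also lies in $\mathcal K$, because $V_k(m_n(t_n))\le c$ for $n\ge k$ and $V_k$ is continuous. Therefore,
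\begin{equation}\label{eq:ident}
z(t)\in\bg(\mathcal K),\qquad m_n(t_n)\to\bg^{-1}(z(t)).
\end{equation}
This applies to a.e. $t\in[0,\theta)$ with $t_n=t$, and to $t=\theta$ with $t_n=\theta_n$. Since $z(\cdot)$ is continuous and $\bg(\mathcal K)$ is closed, $z(t)\in\bg(\mathcal K)$ for all $t\in[0,\theta]$. Thus, $m(t)\triangleq\bg^{-1}(z(t))$ is a continuous curve in $\PP$. It starts at $\mu$ because $z(0)=\bg(\mu)$, and \eqref{eq:ident} is \eqref{eq:conv}.

It remains to verify \eqref{eq:motion}. Fix $t<\theta$. For a.e. $r\le t$, we have $m_n(r)\to m(r)$, and hence $\max_u|b_{g_i}(m_n(r),u)-b_{g_i}(m(r),u)|\to0$. These functions of $r$ are uniformly bounded, and $(r,u)\mapsto b_{g_i}(m(r),u)$ is continuous. Dominated convergence and $\xi_n\to\xi$ now give
\[
m(t)[g_i]=\lim_{n\to\infty}z_n^i(t)=\mu[g_i]+\int_0^t\!\int_Ub_{g_i}(m(r),u)\,\xi(du|r)\,dr.
\]
This extends to $t=\theta$ by continuity, and to all $g\in C_c^\infty(\rd)$ by \eqref{eq:bbound} and the density of $\{g_i\}$.
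\end{proof}

\end{document}
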